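\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nrv}{Nrv}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
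\newtheorem{definition}[theorem]{Definition}

\title[Subquadratic bifiltrations for typical inner products]{Subquadratic Bifiltrations of Functions on Point Clouds\\ for Typical Inner Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alonso, Kerber, Lam, and Lesnick showed that the sublevel offset bifiltration of a function on $n$ points in $\R^d$ is topologically equivalent to a simplicial bifiltration of size $O(n^{\lceil (d+1)/2\rceil})$, computable in time $O(n^{\lceil d/2\rceil+1})$. We construct another simplicial bifiltration with the same exact equivalence. For every point cloud of spread $\Delta$ and every function, after one random linear change of coordinates close to the identity, its expected size is $O(n^{2-1/(d-1)}\operatorname{polylog}n+n\log\Delta)$. The expected time to compute it is at most $n$ times this bound. For polynomial spread, the size is thus subquadratic and the time subcubic in every fixed dimension. The exponent $2-1/(d-1)$ is optimal among all equivalent bifiltrations, whereas the Delaunay bifiltration can keep its worst-case size under every such change of coordinates. For the ordinary offset filtration we obtain an exact model of near-linear expected size.
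\end{abstract}

\maketitle

\section{Introduction}

\runin{Background and motivation.}
Let $X\subset\R^d$ be a set of $n\ge2$ points, where $d\geq 2$ is fixed, and let $\cO_r(X)$ be the set of points within distance $r$ of $X$. A function $\gamma\colon X\to\R$ determines the \emph{sublevel offset bifiltration}
\[
\cO_{r,\alpha}(\gamma)=\cO_r\bigl(\gamma^{-1}(-\infty,\alpha]\bigr),\qquad r\ge0,\ \alpha\in\R,
\]
a basic object of multiparameter persistence. To compute with it one needs a \emph{model}: a finite simplicial bifiltration that is \emph{topologically equivalent} to $\cO_\bullet(\gamma)$, that is, joined to it by a zigzag of natural transformations that are homotopy equivalences at every index. Each simplex of a model has a single birth index, and the \emph{size} of a model is its number of simplices.

The main theorem of Alonso, Kerber, Lam, and Lesnick \cite{AKLL} provides a model, the Delaunay--\v Cech bifiltration $\mathcal{DC}_\bullet(\gamma)$, of size $O(n^{\lceil(d+1)/2\rceil})$, together with an algorithm running in time $O(n^{\lceil d/2\rceil+1})$. No model can have a worst-case exponent independent of $d$, because Edelsbrunner and Pach \cite{EP} found unions of congruent balls with Betti numbers $\Omega(n^{\lceil d/2\rceil})$.

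Their examples are carefully tuned to the inner product of $\R^d$. In data analysis, however, the inner product is often a choice, fixed by the units of the coordinates or by a whitening step. This suggests a question. If an adversary chooses $X$ and $\gamma$, but knows the inner product only approximately, how large must an exact model be?

\runin{Contributions.}
For point clouds of polynomial spread we answer this question up to logarithmic factors, in every dimension. Let $0<\eps\le 1/(2d)$. Let $G=I+E$, where $E$ is symmetric and its $D=\binom{d+1}2$ entries on and above the diagonal are independent and uniform in $[-\eps,\eps]$. Put $X^G=G^{1/2}X$, and let $\gamma^G$ be the function on $X^G$ induced by $\gamma$. Only $D$ random numbers are used, however large $X$ is. The function values and all affine relations among the points are preserved, and each distance changes by a factor $1+O(\eps)$. The \emph{spread} of $X$ is the ratio of its largest to its smallest distance.

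\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for every point cloud in general position and every function $\gamma$ on it, computes a model $\cS_\bullet(\gamma)$ of $\cO_\bullet(\gamma)$, with the following property. For every $X\subset\R^d$ of spread at most $\Delta$ and every $\gamma\colon X\to\R$, the set $X^G$ is almost surely in general position, and the expected size of $\cS_\bullet(\gamma^G)$ is
\[
O\bigl(\eps^{-D}\,n^{2-\frac1{d-1}}\log^{O(1)}n+n\log\Delta\bigr).
\]
The expected running time is at most $n$ times this bound. All implied constants depend only on $d$.
\end{theorem}

For constant $\eps$ and polynomial spread, the exponents of $n$ in the size bounds compare as follows.
\[
\begin{array}{c|ccccc|c}
d&2&3&4&5&6&\text{general}\\\hline
\mathcal{DC}_\bullet&2&2&3&3&4&\lceil (d+1)/2\rceil\\
\cS_\bullet&1&3/2&5/3&7/4&9/5&2-1/(d-1)
\end{array}
\]
Both rows are sharp for a random inner product. In particular, the gain requires a new construction, and does not come from the perturbation alone.

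\begin{theorem}\label{thm:lower}
Let $\eps$ be sufficiently small in terms of $d$.
\begin{enumerate}
\item There are inputs $(X,\gamma)$ of polynomial spread such that, almost surely, every model of $\cO_\bullet(\gamma^G)$ has size $\Omega(n^{2-1/(d-1)})$.
\item There are inputs of polynomial spread such that, almost surely, $\mathcal{DC}_\bullet(\gamma^G)$ has size $\Omega(n^{\lceil(d+1)/2\rceil})$.
\end{enumerate}
\end{theorem}

The method also applies in one parameter, where the Delaunay filtration can have size $\Theta(n^{\lceil d/2\rceil})$.

\begin{theorem}\label{thm:one}
For every $X\subset \R^d$ of spread at most $\Delta$, the offset filtration of $X^G$ is topologically equivalent to a simplicial filtration of expected size $O(\eps^{-D}n\log^{O(1)}n+n\log\Delta)$.
\end{theorem}

The proof has two parts. First, we build an exact model whose size is controlled by the nearly critical points of the distance function. Delaunay simplices far from their circumcenters cost nothing. Second, we bound the number of nearly critical points on average over $G$. The key fact is that a suitable $d$-dimensional affine space of ellipsoids contains essentially one that is both empty and centered in a simplex of a prescribed approximate shape.

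\runin{Related work.}
Analysis on slightly perturbed worst-case inputs is the smoothed analysis of Spielman and Teng \cite{ST}. There, every input coordinate receives independent noise; here all points undergo the same linear map.

Small \emph{approximate} models of offset filtrations are well known; see \cite{HMOS,Sheehy}, and \cite{CDT} for the sublevel bifiltration. Edelsbrunner, Kahle, and Kanazawa \cite{EKK} bound linearly the number of homology classes that persist over a fixed ratio of radii. These results disregard short-lived classes, all of which our models retain. Arnal, Cohen-Steiner, and Divol \cite{ACD} study critical points of distance functions to generic smooth submanifolds and their samples. We make no assumption on the shape of $X$.

Our construction uses Edelsbrunner's skin and mixed complex \cite{Skin}, written as a regularization in the manner of Lasry and Lions \cite{LL} and analyzed with Minty's parametrization \cite{Minty}. Subdividing until a gradient is nearly constant is familiar from isotopic meshing \cite{PV}, and covering numbers of nearly critical sets from the work of Yomdin \cite{Yomdin}. Keeping the complexes of all sublevel sets and joining consecutive ones is the strategy of \cite{AKLL}.

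\runin{Outline.}
Section~\ref{sec:skin} constructs $\cS_\bullet(\gamma)$ and proves that it is a model. Section~\ref{sec:size} proves Theorems~\ref{thm:main} and~\ref{thm:one}, using a counting result whose proof is in Appendix~\ref{app}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:concl} lists what remains open.

\section{The sublevel skin bifiltration}\label{sec:skin}

We say that $X$ is in \emph{general position} if every cospherical subset is affinely independent, and no simplex with vertices in $X$ has its circumcenter in the affine hull of one of its facets. The circumcenter $c_\sigma$ of a simplex $\sigma$ is always taken in $\aff\sigma$. These conditions follow from the general position assumed in \cite{AKLL}, and we impose them throughout this section.

Order $X=\{x_1,\dots,x_n\}$ by $\gamma$, breaking ties arbitrarily, and put $X_i=\{x_1,\dots,x_i\}$. Choose $R$ with $\diam X\le R\le2\diam X$, and a cube $\Omega\supset\cO_{2R}(X)$ of diameter $O(R)$. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ for $A\lesssim B\lesssim A$.

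\runin{The skin function.}
For nonempty $Y\subset X$, let $N(z)$ be the set of nearest neighbors of $z$ in $Y$, and define
\[
F(z)=\dist(z,Y)^2,\qquad \Psi(x)=\max_z\bigl(F(z)-2|z-x|^2\bigr).
\]
Since $F(z)-|z|^2$ is a minimum of affine functions, the objective is strongly concave. Its unique maximizer $z=z(x)$ is characterized by
\begin{equation}\label{eq:zp}
x=\tfrac12(z+p)\quad\text{for some }p=p(x)\in\conv N(z).
\end{equation}
Put $V(x)=p-x=x-z$ and $e(x)=|V(x)|$. The \emph{support} $\sigma(x)$ is the face of the simplex $N(z)$ that contains $p$ in its relative interior. A subscript $i$ indicates that $Y=X_i$.

\begin{lemma}\label{lem:skin}\leavevmode
\begin{enumerate}
\item $F\le\Psi$, with equality where $V=0$. Also $\Psi_i\le\Psi_j$ for $j\le i$.
\item $V$ is $1$-Lipschitz, and $\nabla\Psi=-4V$.
\item $(y-x)\cdot V(x)\ge e(x)^2$ for every $y\in N(x)$.
\item The set of points with a given support $\sigma$ is convex. On it,
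\[
e(x)=|x-c_\sigma|,\qquad \Psi(x)=r_\sigma^2+2|x_\perp|^2-2|x_\parallel|^2.
\]
Here $r_\sigma$ is the circumradius, and $x_\parallel,x_\perp$ are the components of $x-c_\sigma$ parallel and orthogonal to $\aff\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For $y\in N(z)$ and $y'\in N(z')$ we have $(y-y')\cdot(z-z')\ge0$, and this extends to $y\in\conv N(z)$ and $y'\in\conv N(z')$. Hence $|(p-z)-(p'-z')|\le|(p+z)-(p'+z')|$, which is the Lipschitz bound. The gradient formula is the envelope theorem. The same monotonicity gives $(y-p)\cdot(x-z)\ge0$ for $y\in N(x)$, which is (iii).

The set in (iv) is half the Minkowski sum of the convex set $\{z:\sigma\subset N(z)\}$ and the relative interior of $\conv\sigma$. On it, $z=c_\sigma+2x_\perp$ and $p=c_\sigma+2x_\parallel$, which gives the formulas.
\end{proof}

In particular $V$ has finitely many zeros, and
\begin{equation}\label{eq:taylor}
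|\Psi(y)-\Psi(x)+4V(x)\cdot(y-x)|\le2|y-x|^2 .
\end{equation}

\runin{Replacing offsets by convex pieces.}
Fix a sufficiently small absolute constant $\eta>0$. For $b\in\R^d$, let $B_j(b)$ be the closed ball with center $b$ and radius $\eta e_j(b)$, and put
\[
\beta_j(b)=\Psi_j(b)+5\eta e_j(b)^2 .
\]
By \eqref{eq:taylor}, $\Psi_j\le\beta_j(b)$ on $B_j(b)$. A \emph{piece of stage $j$} is a family of sets
\[
P_t=\bigcup\{B_j(b): b\in Z,\ \beta_j(b)\le t\},\qquad t\ge0,
\]
where the set $Z$ of \emph{centers} is compact and each $P_t$ is convex. The sets $P_t$ are compact, and $P_t=\bigcap_{t'>t}P_{t'}$.

We use the functorial nerve theorem \cite[Theorem~3.9]{BKRR}: the nerve and the union of finitely many closed convex sets in $\R^d$ are joined by a zigzag of homotopy equivalences, natural with respect to inclusions of such families.

\begin{lemma}\label{lem:flow}
Consider finitely many pieces of stages at most $i$. Suppose that every $x\in\Omega$ is within distance $\eta^2e_i(x)$ of a center of one of the pieces of stage $i$. Then for $0\le t\le R^2$ the union $U_t$ of the pieces lies in $\cO_{\sqrt t}(X_i)$, and the inclusion is a homotopy equivalence.
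\end{lemma}

\begin{proof}
Containment follows from $F_i\le\Psi_i\le\Psi_j$. In the first two steps below we allow $t\le4R^2$ and write $e=e_i(x)$. The implied constants are independent of $\eta$.

First we show that
\begin{equation}\label{eq:core}
\Psi_i(x)+4\eta e^2\le t\quad\Longrightarrow\quad x\in U_t .
\end{equation}
Such an $x$ lies in $\Omega$, and so does $x+\frac\eta2V_i(x)$, by convexity. There is therefore a center $b=x+\frac\eta2V_i(x)+O(\eta^2e)$ of stage $i$. Then $x\in B_i(b)$, and \eqref{eq:taylor} gives $\beta_i(b)=\Psi_i(x)+3\eta e^2+O(\eta^2e^2)\le t$.

Next we show that $U_t$ is forward invariant under the flow of $V_i$. Let $x\in\partial U_t$ with $e>0$, say $x\in B_j(b)\subset U_t$ with $\beta_j(b)\le t$. By \eqref{eq:core},
\begin{equation}\label{eq:chain}
\Psi_j(x)\le\beta_j(b)\le t\le\Psi_i(x)+4\eta e^2 .
\end{equation}
The function $f=\Psi_j-\Psi_i$ is nonnegative and has an $8$-Lipschitz gradient, so $|\nabla f|^2\le16f$. Thus $|V_j(x)-V_i(x)|\le2\sqrt\eta\,e$, and $e_j(b)=(1+O(\sqrt\eta))e$. Now \eqref{eq:taylor} yields
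\[
\beta_j(b)\ge\Psi_i(x)-4V_i(x)\cdot(b-x)+5\eta e^2-O(\eta^{3/2}e^2).
\]
Comparison with \eqref{eq:chain} gives $V_i(x)\cdot(b-x)>0$. The trajectory of $x$ therefore stays in $B_j(b)$ for a short time. As $U_t$ is closed, it is forward invariant. So is $\cO_{\sqrt t}(X_i)$, by Lemma~\ref{lem:skin}(iii).

Suppose that $t$ is not a critical value of $\Psi_i$. The flow is a gradient flow, so every trajectory in $\cO_{\sqrt t}(X_i)$ accumulates at a zero of $V_i$. At that zero $\Psi_i=F_i<t$, so it is interior to $U_t$ by \eqref{eq:core}. By compactness, the flow carries all of $\cO_{\sqrt t}(X_i)$ into $U_t$ in a fixed finite time. This map is a homotopy inverse of the inclusion.

For a critical value $t$, take $t'$ slightly larger. By compactness, neither the nerve of the pieces nor the nerve of the balls around $X_i$ changes between $t$ and $t'$. The claim for $t$ then follows from the claim for $t'$.
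\end{proof}

\runin{Choosing the pieces.}
Consider the dyadic subcubes of $\Omega$. For such a cube $Q$, let $b_Q$ be its center, $\ell_Q$ its diameter, and $Q^+$ the concentric parallel cube of side $6\ell_Q$. At stage $i$ we call $Q$
\begin{itemize}
\item \emph{fine} if $\ell_Q\le\eta^2e_i(b_Q)$;
\item \emph{conical} if the support $\sigma_i$ is constant on $Q^+$;
\item \emph{active} if it is neither fine nor conical.
\end{itemize}
Children of fine cubes are fine, and children of conical cubes are conical. Let $\cT_i$ be the tree with root $\Omega$ in which exactly the active cubes are subdivided. By general position, the support is constant near each zero of $V_i$. Hence $\cT_i$ is finite.

A fine leaf $Q$ contributes one piece, with the single center $b_Q$. Any other leaf $Q$ is conical, with some support $\sigma$. It contributes one piece for each $u$ in a fixed $\eta^2$-net of the unit sphere, with centers
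\[
Z=\{b\in c_\sigma+\R_{\ge0}u:\ \dist(b,Q)\le\eta^2|b-c_\sigma|\},
\]
provided that this set is nonempty. The set $Z$ is a segment. Since $|b_Q-c_\sigma|<\ell_Q/\eta^2$, it lies within distance $2\ell_Q$ of $Q$, and hence in $Q^+$. By Lemma~\ref{lem:skin}(iv), $e_i$ is affine and $\beta_i$ is monotone along $Z$. Thus each $P_t$ is empty or the convex hull of two balls, as required of a piece.

Let $\cP_i$ be the resulting family, and put $\cP_0=\varnothing$. It satisfies the hypothesis of Lemma~\ref{lem:flow}. For $x$ in a fine leaf use the center $b_Q$, and otherwise use $c_\sigma+|x-c_\sigma|u$ for a suitable $u$.

The \emph{test points} of $Q$ are $b_Q$ and the corners of $Q^+$. By Lemma~\ref{lem:skin}(iv), the values of $(z,p,\sigma)$ at these points determine the status of $Q$ and its pieces. Call a node of $\cT_i$ \emph{updated} if it is the root, or if $x_i\in\sigma_i(x)$ for a test point $x$ of the node or of its parent.

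If $x_i\notin\sigma_i(x)$, then by \eqref{eq:zp} the data at $x$ are the same at stages $i-1$ and $i$. So a node that is not updated was already in $\cT_{i-1}$, with the same status and pieces. We identify its pieces with those in $\cP_{i-1}$. Pieces of updated leaves receive new labels. Each piece then belongs to $\cP_i$ for an interval of stages $i$.

\begin{definition}
Let $\Nrv_t(\cP)$ be the nerve of $(P_t)_{P\in\cP}$, and put
\[
K_{t,i}=\bigcup_{j\le i}\Nrv_t(\cP_{j-1}\cup\cP_j).
\]
The \emph{sublevel skin bifiltration} is $\cS_{r,\alpha}(\gamma)=K_{t,i}$, where $t=\min(r,R)^2$ and $i=|\gamma^{-1}(-\infty,\alpha]|$.
\end{definition}

\begin{proposition}\label{prop:equiv}
$\cS_\bullet(\gamma)$ is a model of $\cO_\bullet(\gamma)$.
\end{proposition}

\begin{proof}
Membership of a simplex in $K_{t,i}$ is a condition on $t$ together with a separate condition on $i$. So each simplex has a single birth index.

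Fix $t\le R^2$. We show by induction that $\Nrv_t(\cP_i)\hookrightarrow K_{t,i}$ is a homotopy equivalence; for $i=1$ it is the identity. The complex $K_{t,i}$ is the union of $K_{t,i-1}$ and $J=\Nrv_t(\cP_{i-1}\cup\cP_i)$. Their intersection is $\Nrv_t(\cP_{i-1})$, which by induction is a deformation retract of $K_{t,i-1}$. So $J\hookrightarrow K_{t,i}$ is a homotopy equivalence. So is $\Nrv_t(\cP_i)\hookrightarrow J$, by the nerve theorem and Lemma~\ref{lem:flow} applied to both families.

The last argument also applies to $\cP_i\subset\cP_{\le i}:=\cP_1\cup\dots\cup\cP_i$. We obtain a zigzag of homotopy equivalences
\[
K_{t,i}\hookrightarrow\Nrv_t(\cP_{\le i})\simeq\bigcup_{P\in\cP_{\le i}}P_t\hookrightarrow\cO_{\sqrt t}(X_i),
\]
natural in $t$ and $i$. Finally, $\cO_R(X_i)\hookrightarrow\cO_r(X_i)$ is a homotopy equivalence for $r\ge R$, since both sets are star-shaped.
\end{proof}

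\runin{Size and cost.}
Let $M$ be the number of updated nodes, summed over all stages. We work on a real RAM that extracts roots of polynomials of bounded degree in constant time.

\begin{proposition}\label{prop:cost}
$\cS_\bullet(\gamma)$ has size $O(M)$ and can be computed in time $O(nM)$. The filtration $\Nrv_\bullet(\cP_n)$ has size $O(|\cT_n|)$.
\end{proposition}

\begin{proof}
The \emph{footprint} of a leaf $Q$ of $\cT_i$ is the union of all balls in its pieces. Either $Q$ is the root or its parent is not fine. Hence each $x$ in the footprint satisfies
\begin{equation}\label{eq:foot}
\dist(x,Q)\lesssim e_i(x)\lesssim\ell_Q,\qquad\text{and }e_i(x)\asymp\ell_Q\text{ if $Q$ is fine.}
\end{equation}
This has two consequences.

(a) \emph{A ball of radius $O(\ell)$ meets the footprints of $O(1)$ leaves of $\cT_i$ of diameter at least $\ell$.} Let $x$ be its center and put $\rho=\ell+e_i(x)$. By \eqref{eq:foot}, these leaves are within distance $O(\rho)$ of $x$ and have diameter $\Omega(\rho)$. Their interiors are disjoint, so there are $O(1)$ of them.

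(b) \emph{Leaves $Q,Q'$ of $\cT_i$ whose footprints meet have comparable diameters.} Suppose that $\ell_Q/\ell_{Q'}$ is very small. By \eqref{eq:foot} at a common point, $Q'$ is not fine, and $Q$ is within distance $O(\ell_Q)$ of $Q'$. So $Q'$ is conical, and $Q'^+$ contains the enlarged cube of the parent of $Q$. That parent is then conical, a contradiction.

By (b) and \eqref{eq:foot}, each piece in $\cP_i$ meets $O(1)$ others in $\cP_i$. This proves the last assertion. A simplex that first appears at stage $i$ contains a new piece, meaning one in $\cP_i\setminus\cP_{i-1}$. If the simplex lies in $\cP_i$, charge it to that piece. Otherwise it also contains a piece in $\cP_{i-1}\setminus\cP_i$; charge it to whichever of the two has the smaller leaf. By (a) and the degree bound, each piece is charged $O(1)$ times in total. So the size is $O(M)$.

We have $M\ge n$, and each $\cT_i$ has at most $M$ nodes. The data at a test point $x$ change at stage $i$ only if $|z_{i-1}(x)-x_i|^2<F_{i-1}(z_{i-1}(x))$, which is checked in constant time. Computing new data is a convex quadratic program with $d+1$ variables and $i$ linear constraints, and takes time $O(n)$ \cite{CM}. So all the trees can be built from the top down in time $O(nM)$.

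To find intersecting pieces, traverse $\cT_{i-1}\cup\cT_i$. Keep for each node $Q$ a list of the nodes of the same size, and of the footprints of larger leaves, that come within a large constant times $\ell_Q$ of $Q$. By (a) the list has constant length, and it is obtained from the parent's list in constant time. This costs $O(M)$ per stage. The birth radius of a candidate simplex is the solution of a semialgebraic problem of constant size.
\end{proof}

One can also switch to $\mathcal{DC}_\bullet(\gamma)$ once $M$ exceeds $n^{\lceil(d+1)/2\rceil}$. The size is then still $O(M)$, and also satisfies the worst-case bound of \cite{AKLL}.

\section{Size for a random inner product}\label{sec:size}

Let $\cG$ be the set of symmetric matrices with $\frac12I\preceq G\preceq2I$, with Lebesgue measure. Our random matrix has density at most $\eps^{-D}$ on $\cG$. We keep the points fixed and measure distances by $|y|_G^2=y^TGy$, so that spheres become ellipsoids.

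\runin{Nearly critical centers.}
Let $Y\subset\R^d$ have at most $n$ points. Let $\rho$ be a power of two and let $0<s\le s_0$, where $s_0=s_0(d)$ is small.

\begin{definition}
A point $z$ is an \emph{$s$-critical center for $G$ at scale $\rho$}, with \emph{contact set} $\sigma$, if $\sigma$ is an affinely independent set of $G$-nearest neighbors of $z$ in $Y$, their $G$-distance from $z$ lies in $[\rho,2\rho)$, and $\dist(z,\conv\sigma)\le s\rho$.
\end{definition}

\begin{lemma}\label{lem:scales}
As $G$ ranges over $\cG$ and $s$ over $(0,s_0]$, a given point $q\in Y$ belongs to contact sets at only $O(1)$ scales.
\end{lemma}

\begin{proof}
Take $q=0$ and put $w=Gz$. Then $|w|\asymp\rho$ and $w\cdot z\ge\rho^2$. Since $z$ is close to $\conv\sigma$, some $y\in\sigma$ has $w\cdot y\ge\rho^2/2$, and $|y|\lesssim\rho$. Let $G',w',\rho'$ describe another such center, with $w'/|w'|$ sufficiently close to $w/|w|$. Its ellipsoid passes through $0$ and does not enclose $y$. So $\rho\rho'\lesssim2w'\cdot y\le y^TG'y\lesssim\rho^2$. By symmetry $\rho\asymp\rho'$. A constant number of cones of directions covers all cases.
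\end{proof}

Cover $\R^d$ by a grid of cubes of side $s\rho$. Let $\nu(G)$ be the number of these cubes that contain an $s$-critical center for $G$ at scale $\rho$. Define $\nu_q(G)$ in the same way, but require $q$ to be in the contact set. Let $n_\rho$ be the number of points of $Y$ that belong to a contact set at scale $\rho$ for some $G\in\cG$. Our main estimate is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:count}
For every $q\in Y$,
\[
\int_\cG\nu_q(G)\,dG\lesssim n^{1-\frac1{d-1}}\log^{O(1)}\frac1s,
\qquad
\int_\cG\nu(G)\,dG\lesssim n_\rho\log^{O(1)}\frac1s .
\]
\end{theorem}

\runin{The depth of the subdivision.}
For each affinely independent $\sigma\subset X^G$ with at least three points, consider the distances from $c_\sigma$ to the affine hulls of the facets of $\sigma$, divided by $\diam\sigma$. Let $\kappa(G)$ be the minimum of $1$ and all these ratios.

\begin{lemma}\label{lem:kappa}
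The set $\{G\in\cG:\kappa(G)\le\delta\}$ has measure $O(n^{d+1}\delta^{1/d})$. For almost every $G$, the set $X^G$ is in general position.
\end{lemma}

\begin{proof}
Fix a simplex $\sigma\subset X$ of dimension $k\ge2$, scaled to have diameter $1$. Identify $\aff\sigma$ with $\R^k$ so that a given facet lies in $u^\perp$, where $|u|=1$, and restrict $G$ to $\R^k$. The circumcenter is $G^{-1}w(G)$, where the linear map $w$ is determined by
\begin{equation}\label{eq:w}
2\,(y-y')\cdot w(G)=(y-y')^TG(y+y')\qquad(y,y'\in\sigma).
\end{equation}
Its distance from $u^\perp$ is comparable to $|\pi(G)|$, where $\pi(G)=u^T\operatorname{adj}(G)w(G)$ is a polynomial of degree at most $k$. We claim that its coefficient norm satisfies $\|\pi\|\gtrsim1$.

Consider the linear map $w\mapsto\pi$, defined for all linear $w$. Suppose that $\pi=0$. If the kernel of $G$ is spanned by $v$, then $\operatorname{adj}G$ is a nonzero multiple of $vv^T$, so $(u\cdot v)(v\cdot w(G))=0$. By continuity, $v\cdot w(G)=0$ whenever $Gv=0$. So the quadratic map $y\mapsto w(yy^T)$ is everywhere parallel to $y$. It therefore equals $(a\cdot y)y$ for some $a$, that is, $w(G)=Ga$.

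By finite-dimensional linear algebra, every $w$ is thus within $O(\|\pi\|)$ of a map $G\mapsto Ga$. The constant is independent of $u$, by rotation. Dividing \eqref{eq:w} by $|y-y'|$ and varying $G$ gives $|y+y'-2a|\lesssim\|\pi\|$ for all distinct $y,y'\in\sigma$. As $\sigma$ has at least three points, this implies $\diam\sigma\lesssim\|\pi\|$, proving the claim.

A polynomial $\pi$ of degree at most $k$ satisfies $|\pi|\le\delta\|\pi\|$ on a subset of a fixed convex body of measure $O(\delta^{1/k})$ \cite{CW}. Summing over simplices and facets proves the first assertion.

It remains to exclude cospherical dependent sets. Take a minimal affine dependence $\sum a_yy=0$, $\sum a_y=0$. If its points are cospherical for $G$, then $\sum a_y\,y^TGy=0$. This equation in $G$ is nontrivial, because some product of two affine functions vanishes at all but exactly one of the points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
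By Propositions~\ref{prop:equiv} and~\ref{prop:cost} and Lemma~\ref{lem:kappa}, it suffices to bound the expectation of $M$ for $X^G$.

Let $Q$ be an updated node of $\cT_i$ other than the root, and write $\ell=\ell_Q$. There is a point $x$ within distance $O(\ell)$ of $Q$ with $x_i\in\sigma_i(x)$. Since the parent of $Q$ is not fine, $e_i(x)\lesssim\ell$. Put $r=|z_i(x)-x_i|$.

The parent is not conical either, so the support fails to be locally constant at some $x'$ within distance $O(\ell)$ of $Q$. By continuity of $z_i$ and $p_i$, there is a simplex $\sigma'\subset N_i(z_i(x'))$, with at least two vertices, that has $p_i(x')$ on its relative boundary.

Fix a small constant $c>0$. Call $Q$ \emph{shallow} if $\ell\ge cr$, and \emph{deep} otherwise. A shallow node lies within distance $O(\ell)$ of $x_i$, and $\diam\sigma'\lesssim\ell\lesssim R$. Hence there are $O(n+n\log\Delta)$ shallow nodes and roots in total.

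Let $Q$ be deep. All vertices of $\sigma'$ are at distance $r+O(\ell)$ from $p_i(x')$, so $|\sigma'|\ge3$ and $\diam\sigma'\gtrsim r$. The point $c_{\sigma'}$ is the projection of $z_i(x')$ to $\aff\sigma'$, so it is within distance $O(\ell)$ of $p_i(x')$. Therefore
\[
\kappa(G)\lesssim\ell/r<c .
\]
Moreover, with $\sigma=\sigma_i(x)$, the cube $Q$ is within distance $O(\ell)$ of $c_\sigma$, and $r\asymp r_\sigma$. So there are always $O(n^{d+1}\log(2/\kappa(G)))$ deep nodes. By Lemma~\ref{lem:kappa}, the integral of this quantity over $\{\kappa\le\delta_0\}$ is $O(1)$ for $\delta_0=n^{-d(2d+3)}$.

Suppose now that $\kappa(G)>\delta_0$. In the original coordinates, $z_i(x)$ is an $s$-critical center for $Y=X_i$, with $x_i$ in its contact set, at a scale $\rho\asymp r$. Here we take $s\asymp\ell/r$ to be a power of two, and $s\le s_0$ if $c$ is small. For each $i$ there are $O(1)$ possible scales, by Lemma~\ref{lem:scales}, and $O(\log n)$ possible values of $s$. Neither list depends on $G$. For given $i,\rho,s$ there are $O(\nu_{x_i}(G))$ deep nodes. Apply Theorem~\ref{thm:count}, sum over $i,\rho,s$, and multiply by the density $\eps^{-D}$.
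\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Use the filtration $\Nrv_{\min(r,R)^2}(\cP_n)$. It is topologically equivalent to the offset filtration by Lemma~\ref{lem:flow}, and has size $O(|\cT_n|)$. Repeat the preceding argument for all nodes of $\cT_n$, with $x=b_Q$ and with any vertex of $\sigma_n(x)$ in place of $x_i$. Now use the second bound of Theorem~\ref{thm:count}, noting that $\sum_\rho n_\rho=O(n)$ by Lemma~\ref{lem:scales}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\runin{Arbitrary models.}
Samples of two parallel hyperplanes enclose many voids, for every inner product. We insert points between the hyperplanes so that each insertion changes the death radii of $\Omega(n^{1-1/(d-1)})$ voids.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Every model has at least $n$ vertices, so assume $d\ge3$. It suffices to use $O(n)$ points. Put $h=n^{-1/(d-1)}$. Let $T\subset\R^{d-1}$ be the vertex set of a regular simplex inscribed in the unit sphere, and let $m$ be a large integer constant. Let $Y$ consist of the points
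\[
(10h\lambda+hv,\,1)\quad\text{and}\quad\bigl(10h(1+\tfrac1m)\lambda,\,-1\bigr),
\qquad v\in T,\ \lambda\in\Z^{d-1},\ |10h\lambda|\le3 .
\]
Add the points $q_j=(\delta_j\mathbf e_1,0)$ for $1\le j\le n$, where $(2j-1)h^2/n\le\delta_j\le2jh^2/n$. Set $\gamma=0$ on $Y$ and $\gamma(q_j)=j$.

Fix $G$. Up to a similarity, $G^{1/2}$ is a map $(u,w)\mapsto(Bu+wa,w)$ with $B$ near $I$ and $a$ near $0$. We work with the images of the points under this map. For small $\eps$, the simplex $\conv(BT)$ contains the ball of some constant radius $\iota>0$ around its circumcenter. For $u\in\R^{d-1}$, let $A(u)$ and $A'(u)$ be the squared distances from $u$ to the projections of the upper and the lower points of $Y$. The squared distance to $Y$ is
\[
F(u,w)=\min\{A(u)+(1-w)^2,\ A'(u)+(1+w)^2\}.
\]

\emph{Many congruent voids.}
We have $\Z-(1+\frac1m)\Z=\frac1m\Z$. So there is a translate $\Lambda$ of the lattice $10h(m+1)B\Z^{d-1}$ such that each $o\in\Lambda$ with $|o|\le2$ is the projected circumcenter of an upper simplex and lies within distance $\iota h/4$ of a projected lower point. These local configurations of $d+1$ points are translates of one another.

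On the cylinder $W_o=\{|u-o|\le\iota h/2,\ |w|\le h\}$, only these $d+1$ points can be nearest neighbors in $Y$, and
\[
\max_{|w|\le h}F(u,w)=1+\tfrac12\bigl(A(u)+A'(u)\bigr)+O(h^4).
\]
Put $t_*=1+\frac12(A(o)+A'(o))$. For $|u-o|=b$ we have
\[
A(u)\le A(o)+b^2-2\iota hb,\qquad A'(u)\le A'(o)+b^2+\iota hb/2 .
\]
Hence $F\le t_0:=t_*-\iota^2h^2/10$ on $\partial W_o$, for small $h$.

\emph{Voids affected by the insertions.}
Let $\chi$ be a small constant. Call $o\in\Lambda$ \emph{exposed} if
\[
1-2\chi h\le|o|\le1-\chi h\quad\text{and}\quad o\cdot B\mathbf e_1\ge\tfrac12 .
\]
There are $\Omega(h^{-(d-2)})$ exposed points. To see this, take a sufficiently small constant $\chi'$. Consider the lattice lines in direction $B\mathbf e_2$ whose closest point to the origin has norm in $[1-2\chi',1-\chi']$ and direction near $\mathbf e_1$. There are $\Omega(h^{-(d-2)})$ such lines. Each crosses the shell in a segment of length $\Omega(\chi h/\sqrt{\chi'})$, which exceeds the lattice spacing.

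For exposed $o$ and $0\le\delta\le2h^2$, put $q(\delta)=(\delta B\mathbf e_1,0)$ and
\[
t_o(\delta)=\max_{z\in W_o}\min\{F(z),\,|z-q(\delta)|^2\}.
\]
Above $u=o+3\chi h\,o/|o|$, the squared distance to $q(\delta)$ is at least $1+\chi h$, and the maximum of $F$ is at least $t_*-O(\chi h^2)$. So $t_o(\delta)>t_0$ if $\chi$ is small, and every maximizer is interior to $W_o$.

At a maximizer, the minimum is attained by $|z-q(\delta)|^2$. Otherwise $z$ would be a local maximum of $F$, so it would have $d+1$ nearest neighbors and equal $(o,O(h^2))$. But that point is closer to $q(\delta)$ than to $Y$. On $W_o$, the distance $|z-q(\delta)|$ strictly decreases with $\delta$. Consequently $t_o$ is strictly decreasing, and $t_o(\delta_j)$ is the maximum over $W_o$ of the squared distance to $Y_j=Y\cup\{q_1,\dots,q_j\}$.

\emph{Counting simplices.}
Choose the $\delta_j$ independently and uniformly in their intervals. For each $G$, almost surely $t_o(\delta_j)\ne t_{o'}(\delta_{j'})$ whenever $j\neq j'$. By Fubini's theorem, we can fix the $\delta_j$ so that this holds for almost every $G$.

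For $t\ge t_0$, the cycles $\partial W_o$ with $o$ exposed span a subspace of $H_{d-1}(\cO_{\sqrt t}(Y_j);\mathbb Q)$ of dimension $\#\{o:t<t_o(\delta_j)\}$. Indeed, such a cycle bounds if $W_o$ is covered, and the others are independent, as their winding numbers around uncovered points show. In a model, for fixed $j$, a drop of this dimension by $k$ at some radius requires at least $k$ simplices born at that radius. Different values of $j$ give different radii. So the model has $\Omega(nh^{-(d-2)})=\Omega(n^{2-1/(d-1)})$ simplices.
\end{proof}

\runin{The Delaunay--\v Cech bifiltration.}
The complex underlying $\mathcal{DC}_\bullet(\gamma)$ contains the Delaunay triangulation of every sublevel set \cite[Section~2]{AKLL}. This is all we need to know about it.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Take the points $y(t)=(t,t^2,\dots,t^d)$ for $t=-C-1,\dots,-C-n$, with $\gamma(y(t))=t$. For $C=C(d)$ large and all $G\in\cG$, the $(d+1)$st derivative of $f(t)=|y(t)|_G^2$ has sign $(-1)^{d-1}$ on $(-\infty,-C]$.

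Choose any $k=\lceil(d+1)/2\rceil$ of the parameters, $t_1<\dots<t_k$. Interpolate $f$ by a polynomial $\pi$ of degree at most $d$, with double nodes at the $t_j$, except that $t_k$ is a simple node when $d$ is even. By the Hermite remainder formula, $f-\pi\ge0$ on $(-\infty,t_k]$. Since $\pi(t)$ is an affine function of $y(t)$, this gives a $G$-sphere through the $k$ points that encloses no point of the sublevel set at $t_k$. So all $\binom nk$ such sets are simplices.
\end{proof}

\section{Conclusion}\label{sec:concl}

For a typical inner product and polynomial spread, the sublevel offset bifiltration has an exact simplicial model of size $n^{2-1/(d-1)}$ up to logarithmic factors, and this exponent cannot be lowered. The model is computed without constructing any Delaunay triangulation.

Several points remain open. We have not optimized the dependence on $\eps$ or the power of the logarithm, and we have not removed the term $n\log\Delta$. The running time exceeds the size bound by a factor $n$, and we do not claim that it is optimal. The constants hidden in the nerve construction are large, so a practical version would need a more economical complex on the same subdivision.

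\appendix

\section{Proof of Theorem~\ref{thm:count}}\label{app}

We bound the volume of a set of nearly critical ellipsoids by repeatedly thickening it. Each round relaxes the precision and then removes one contact point. When a single contact is left, the bound is trivial.

\runin{Configurations.}
Fix $Y$ and a \emph{base point}, which we take as the origin. A \emph{quadric} is a function $g(y)=y^TGy-2w\cdot y+g(0)$. For positive definite $G$, its center is $z=G^{-1}w$.

For a vertex $y$ of a simplex $\sigma$, let $\lambda_y$ be its barycentric coordinate, extended to $\R^d$ by orthogonal projection to $\aff\sigma$. Let $h_y=1/|\nabla\lambda_y|$ be the height of $y$. Put $b_y=h_y\lambda_y$; on $\aff\sigma$ this is the signed distance to the hyperplane of the opposite facet.

Let $C\ge1$ and $0<s\le C$. A \emph{$(k,s)$-configuration} is a triple $\omega=(g,\tau,p)$. Here $g$ is a quadric, $\tau=(y_1,\dots,y_k)$ is a linearly independent tuple in $Y$, and $p\in\conv\sigma$, where $\sigma=\tau\cup\{0\}$. We require:
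\begin{enumerate}[label=(C\arabic*)]
\item $\frac12I\preceq G\preceq CI$ and $|z-p|\le Cs$;
\item $g\ge0$ on $Y$, and $g\le Cs^2$ on $\tau$;
\item $|y|\le C$, $h_y\ge s/C$, and $|y-p|\ge1/C-Cs$ for all $y\in\tau$.
\end{enumerate}
A \emph{$(k,s)$-family} $\cA$ is a semialgebraic set of such configurations with a common value of $g(0)$. Its \emph{volume} $|\cA|$ is the Lebesgue measure of the set of pairs $(G,w)$ that occur in it.

Implied constants may depend on $d$ and $C$. Each operation below replaces $C$ by a larger constant, and only $O(d)$ operations are performed in succession. We put $L=\log(2+1/s)$.

\runin{Thickening.}
A configuration defines a Euclidean norm on the affine functions $a\colon\R^d\to\R$, and a quadric $K_\omega$, by
\[
\|a\|_\omega^2=a(p)^2+\sum_{y\in\tau}a(y)^2+s^2|\nabla a|^2,\qquad
K_\omega(y)=\max_{\|a\|_\omega\le1}a(y)^2 .
\]
Indeed, $K_\omega$ is the sum of the squares of an orthonormal basis. We have
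\begin{equation}\label{eq:K}
\tfrac1{k+1}\le K_\omega(y)\le1+|y-p|^2/s^2,\qquad K_\omega\le1\text{ on }\tau,\qquad |aa'|\le\|a\|_\omega\|a'\|_\omega K_\omega .
\end{equation}
Write $a_\xi(y)=\xi\cdot y$. If $\xi\perp\tau$, then $\|a_\xi\|_\omega=s|\xi|$. If $\xi\in\spn\tau$, then $\xi=\sum_{y\in\tau} a_\xi(y)\nabla\lambda_y$, so (C3) gives
\begin{equation}\label{eq:span}
\|a_\xi\|_\omega\lesssim\max_{y\in\tau}|a_\xi(y)|.
\end{equation}
Hence, for any constant $c>0$, the set $\Xi_\omega=\{\xi:\|a_\xi\|_\omega\le cs^2\}$ satisfies
\begin{equation}\label{eq:box}
\vol_k(\Xi_\omega\cap\spn\tau)\gtrsim\frac{s^{2k}}{\vol_k\sigma},\qquad \vol_d\Xi_\omega\gtrsim\frac{s^{d+k}}{\vol_k\sigma}.
\end{equation}

Let $\zeta>0$ be a small constant. Call two configurations $\omega,\omega'$ \emph{similar} if $|p-p'|\le\zeta s$ and
\[
|a(y_j)-a(y_j')|\le\zeta\min(\|a\|_\omega,\|a\|_{\omega'})\quad\text{for all $j$ and all affine $a$.}
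\]
Their norms then agree up to a factor $1+O(\zeta)$. In a family, choose a maximal set of pairwise dissimilar \emph{representatives}. It is finite, since $Y$ is finite and $p$ is bounded. The \emph{class} of a representative consists of the members similar to it. The classes cover the family.

The next lemma lets us perturb the classes separately, without losing emptiness and with bounded overlap.

\begin{lemma}\label{lem:thick}
Let $\cA$ be a $(k,s)$-family. For each class $\cB$, with representative $\bar\omega$, let $\cH_\cB$ be a semialgebraic set of quadrics $f$ with $f(0)=0$ and $|f|\le s^2K_{\bar\omega}$. Then there are $O(L)$ $(k,s)$-families, using only pairs $(\tau,p)$ that occur in $\cA$, whose total volume is $\gtrsim\sum_\cB|\cB+\cH_\cB|$.
\end{lemma}

\begin{proof}
For each class choose $\alpha\in[2,4)$ such that $\alpha K_{\bar\omega}(0)$ is a power of two. Replace each member $(g,\tau,p)$ by all the triples $(g',\tau,p)$ with
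\[
g'=g+f+\alpha s^2K_{\bar\omega},\qquad f\in\cH_\cB .
\]
These quadrics form a translate of $\cB+\cH_\cB$. By \eqref{eq:K},
\[
s^2K_{\bar\omega}\le g'-g\le5s^2K_{\bar\omega}\lesssim s^2+|{\cdot}-z|^2 .
\]
So $g'-g$ has a bounded positive semidefinite Hessian, has gradient $O(s)$ at $z$, and is $O(s^2)$ on $\tau$. Thus (C1)--(C3) hold with a larger constant. By \eqref{eq:K}, $g'(0)$ takes $O(L)$ values.

It remains to show that a given $g'$ arises from $O(1)$ classes. Suppose it arises from members $\omega_1,\omega_2$ with representatives $\bar\omega_1,\bar\omega_2$. Both $p_1$ and $p_2$ are within distance $O(s)$ of the center of $g'$. For $y\in\tau_2$ we have $g_1(y)\ge0$, and hence
\[
s^2K_{\bar\omega_1}(y)\le g'(y)\lesssim s^2 .
\]
It follows that $\|\cdot\|_{\bar\omega_2}\asymp\|\cdot\|_{\omega_2}\lesssim\|\cdot\|_{\bar\omega_1}$. By symmetry, all the representatives in question have comparable norms.

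Encode each of them by $\bar p/s$ and by the $k$ functionals of evaluation at the $\bar y_j$, measured in the dual of one of these norms. The codes lie in a ball of bounded radius in a normed space of bounded dimension. By dissimilarity they are $\Omega(\zeta)$ apart. So there are $O(1)$ of them.
\end{proof}

\runin{Relaxing the precision.}
Part (ii) of the next lemma contains the key fact mentioned in the introduction.

\begin{lemma}\label{lem:relax}
Let $\cA$ be a $(k,s)$-family with $k\ge1$. Suppose that $s\le s'\lesssim h_y$ for all members and all $y\in\tau$.
\begin{enumerate}
\item There are $O(L)$ $(k,s')$-families, using only pairs $(\tau,p)$ from $\cA$, of total volume $\gtrsim(s'/s)^{2k}|\cA|$.
\item If also $s'\lesssim b_0(p)$ for all members, then the total volume can be made $\gtrsim(s'/s)^{d+k}|\cA|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\cA$ as a $(k,s')$-family, and form norms and classes at precision $s'$. We may assume $s\le\zeta s'$, since otherwise $\cA$ itself will do. Constants in terms of the form $O(\zeta)$ are independent of $\zeta$.

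Fix a class $\cB$ with representative $\bar\omega=(\bar g,\bar\tau,\bar p)$. Define an affine function $m$ by
\[
m=1\ \text{ in case (i)},\qquad m=1-2\bar\lambda_0/\bar\lambda_0(\bar p)\ \text{ in case (ii)}.
\]
In both cases $|\nabla m|\lesssim1/s'$ and $\|m\|_{\bar\omega}\lesssim1$. For every member of $\cB$ we have $m=1+O(\zeta)$ on $\tau$. In case (ii) we also have $m(z)=-1+O(\zeta)$.

Let $\cH_\cB$ consist of the quadrics $a_\xi m$ with $\xi\in\Xi_{\bar\omega}$, where in case (i) we restrict $\xi$ to $\spn\bar\tau$. By \eqref{eq:K}, this choice is allowed in Lemma~\ref{lem:thick} if $c$ is small.

Suppose that two members of $\cB$ satisfy $g_2-g_1=am$, with $a=a_\xi$. Condition (C2) at the original precision $s$ gives
\begin{equation}\label{eq:sides}
a\ge-2Cs^2\text{ on }\tau_1,\qquad a\le2Cs^2\text{ on }\tau_2 .
\end{equation}

\emph{Claim 1. If $\xi\in\spn\bar\tau$, then $A:=\max_j|a(\bar y_j)|\lesssim s^2$.}
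By similarity and \eqref{eq:span}, the value $a(\bar y_j)$ is within $O(\zeta)A$ of the values of $a$ at the $j$th points of both $\tau_1$ and $\tau_2$. So \eqref{eq:sides} gives $A\le2Cs^2+O(\zeta)A$.

\emph{Claim 2. In case (ii), $|\xi|\lesssim s$.}
Since $a(0)=0$, the inequalities \eqref{eq:sides} extend to $p_1$ and $p_2$. Hence
\[
a(z_1)\ge-u,\quad a(z_2)\le u,\qquad\text{where }u=2Cs^2+Cs|\xi| .
\]
Also $|z_1-z_2|=O(\zeta)s'$. So $|a(z_2)|\le u+O(\zeta)s'|\xi|$, and
\[
|a(z_2)\nabla m|=O(\zeta)(s+|\xi|).
\]
The equation $\nabla g_2(z_2)=0$ reads $2G_1(z_2-z_1)=-m(z_2)\xi-a(z_2)\nabla m$. Multiply it by $\frac12\xi^TG_1^{-1}$ and use $m(z_2)\le-\frac12$. This gives
\[
2u\ge a(z_2)-a(z_1)\ge\frac{|\xi|^2}{4C}-O(\zeta)\,|\xi|\,(s+|\xi|).
\]
For small $\zeta$ we get $|\xi|^2\lesssim s^2+s|\xi|$, which proves the claim.

Now slice $\cB$ by the cosets of the linear space of quadrics $a_\xi m$, with $\xi\in\spn\bar\tau$ in case (i) and $\xi\in\R^d$ in case (ii). Measured in $\xi$, each slice has volume $O(s^{2k}/\vol_k\bar\sigma)$ in case (i), by Claim 1. In case (ii) it has volume $O(s^{d-k}\cdot s^{2k}/\vol_k\bar\sigma)$, by both claims and Fubini's theorem.

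After $\cH_\cB$ is added, each nonempty slice has at least the volume in \eqref{eq:box}, with $s'$ in place of $s$. So $|\cB+\cH_\cB|$ exceeds $|\cB|$ by the required factor, and Lemma~\ref{lem:thick} finishes the proof.
\end{proof}

A near-contact that is not recorded in $\tau$ allows a further gain.

\begin{lemma}\label{lem:drop}
Let $\cA$ be a $(k,s)$-family. Suppose that each member has a point $y^*\in Y$ with $g(y^*)\lesssim s^2$ and $\dist(y^*,\spn\tau)\ge H$. Then there are $O(L)$ $(k,s)$-families, using only pairs $(\tau,p)$ from $\cA$, of total volume $\gtrsim(H/s)^2|\cA|$.
\end{lemma}

\begin{proof}
For a class $\cB$ with representative $\bar\omega$, consider the quadric
\[
f(y)=s^2\max\{a_\xi(y)^2:\|a_\xi\|_{\bar\omega}\le1\}.
\]
It satisfies $f(0)=0$ and $0\le f\le s^2K_{\bar\omega}$. For a member of $\cB$, choose a unit vector $\xi\perp\tau$ with $\xi\cdot y^*\ge H$. Then $\|a_\xi\|_{\bar\omega}\asymp s$, so $f(y^*)\gtrsim H^2$.

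If two members satisfy $g_2=g_1+tf$ with $t>0$, then $s^2\gtrsim g_2(y_2^*)\gtrsim tH^2$. So every line in direction $f$ meets $\cB$ in a set of $t$-measure $O(s^2/H^2)$. Apply Lemma~\ref{lem:thick} with $\cH_\cB=\{tf:0\le t\le1\}$.
\end{proof}

\runin{The induction.}
We now combine the two operations.

\begin{proposition}\label{prop:ind}
Let $\cA$ be a $(k,s)$-family whose members have $\vol_k\sigma\ge v$, where $\vol_0=1$. Put $\mu=v|\cA|/s^{d+k}$, and let $\theta>0$.
\begin{enumerate}
\item If all members have $\lambda_0(p)\ge\theta$, then $\mu\lesssim L^{O(1)}\theta^{-(d-2)}$.
\item If all members have $\lambda_0(p)\ge1/C$ and a \emph{marked} vertex $y\in\tau$ with $\lambda_y(p)+s/h_y\le\theta$, then $\mu\lesssim L^{O(1)}\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$ we have $p=0$, so $|w|\lesssim s$ and $\mu\lesssim1$. This gives (i), and (ii) is vacuous.

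Let $k\ge1$. For each member, move $p$ in the direction $\nabla\lambda_0$ to the first point $p^*$, possibly $p$ itself, at which
\[
b_0(p^*)\ge2s^*,\qquad\text{where }s^*=\min_{y\in\tau}b_y(p^*).
\]
This happens no later than when the ray leaves $\conv\sigma$. If $p^*\ne p$, then equality holds. In all cases $|p^*-p|\le2s^*$.

Let $y^*$ attain the minimum, put $\tau'=\tau\setminus\{y^*\}$, and let $p'$ be the orthogonal projection of $p^*$ to $\spn\tau'$. Then $|p'-p^*|=s^*$. As each $b_y$ is $1$-Lipschitz,
\begin{equation}\label{eq:weights}
\lambda_0(p')\ge\tfrac12\lambda_0(p^*),\qquad 0\le\lambda_y(p')\le2\lambda_y(p^*)\quad(y\in\tau').
\end{equation}
In particular $p'$ lies in the facet $\sigma'=\tau'\cup\{0\}$. Heights in $\sigma'$ are at least the corresponding heights in $\sigma$.

Let $s_1\le s_2$ be the numbers
\[
\max\{s,\min(s^*,b_0(p))\}\quad\text{and}\quad\max\{s,s^*\},
\]
each rounded up to $s$ times a power of two. Note that $s_2\lesssim h_y$ for all $y\in\tau$. Split $\cA$ into $L^{O(1)}$ subfamilies, on each of which $s_1$ and $s_2$ are constant and $h_{y^*}\in[H,2H]$ for a fixed $H$. In case (ii), split also according to whether $y^*$ is the marked vertex. It suffices to treat one subfamily.

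If $s_1>s$, apply Lemma~\ref{lem:relax}(ii) to pass from precision $s$ to $s_1$. Then apply Lemma~\ref{lem:relax}(i) to pass from $s_1$ to $s_2$. Next replace $(\tau,p)$ by $(\tau',p')$. Since $|p-p'|\le3s_2$, this gives $(k-1,s_2)$-families. Finally apply Lemma~\ref{lem:drop}.

The result is $L^{O(1)}$ families of total volume
\[
\gtrsim(s_1/s)^{d+k}(s_2/s_1)^{2k}(H/s_2)^2\,|\cA| ,
\]
whose simplices have volume at least $v'=v/(2H)$. Let $\mu'$ be the largest value of $v'|\cA'|/s_2^{d+k-1}$ among these families $\cA'$. Then
\begin{equation}\label{eq:rec}
\mu\lesssim L^{O(1)}\Bigl(\frac{s_2}{s_1}\Bigr)^{d-k}\frac{s_2}H\,\mu',\qquad\text{where }\frac{s_2}H\lesssim1 .
\end{equation}
The definitions of $s_1$ and $s_2$ also give
\begin{equation}\label{eq:ratio}
\frac{s_2}{s_1}\lesssim\frac{b_0(p^*)}{b_0(p)}=\frac{\lambda_0(p^*)}{\lambda_0(p)} .
\end{equation}

(i) By \eqref{eq:weights} and \eqref{eq:ratio}, $\lambda_0(p')\gtrsim\theta s_2/s_1$. The induction hypothesis and \eqref{eq:rec} give
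\[
\mu\lesssim L^{O(1)}(s_2/s_1)^{2-k}\theta^{-(d-2)} .
\]
This suffices for $k\ge2$. For $k=1$ we have $b_0(p)=|y_1-p|$, so (C3) gives $\max\{s,b_0(p)\}\gtrsim1$. Hence $s_2/s_1\lesssim1$, which suffices again.

(ii) Here $s_2/s_1\lesssim1$ by \eqref{eq:ratio}, and $\lambda_0(p')\gtrsim1$. Let $y$ be the marked vertex. If $p^*\ne p$, then $b_0(p)<2b_y(p)$, and so
\[
|p^*-p|\le h_0\le Cb_0(p)\le2Cb_y(p).
\]
In all cases, therefore, $b_y(p^*)\lesssim b_y(p)$. It follows that $\lambda_y(p')\lesssim\theta$ and $s_2/h_y\lesssim\theta$.

If $y\ne y^*$, then $y$ can be marked in the new families, and part (ii) of the induction hypothesis gives $\mu'\lesssim L^{O(1)}\theta$. If $y=y^*$, then $s_2/H\lesssim\theta$, and part (i) gives $\mu'\lesssim L^{O(1)}$. In both cases \eqref{eq:rec} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Rescale so that $\rho=1$. Let $z$ be an $s$-critical center for $G$, and let $q$ be in its contact set $\sigma$. Choose $p\in\conv\sigma$ with $|p-z|\le s$. The quadric $g(y)=|y-z|_G^2-|q-z|_G^2$ is nonnegative on $Y$ and vanishes on $\sigma$.

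We first prune $\sigma$, by repeating the following moves as long as one applies.
\begin{itemize}
\item If $b_q(p)<s$, move $p$ in the direction $\nabla\lambda_q$ until $b_q(p)=s$ or $p$ is about to leave $\conv\sigma$.
\item If $h_y<s$ for some $y\ne q$, move $p$ in a direction $\pm\nabla\lambda_y$ in which $\lambda_q$ does not decrease, until $p$ is about to leave $\conv\sigma$.
\end{itemize}
When $p$ is about to leave, some vertex other than $q$ has weight zero, and we delete it. There are $O(d)$ moves, each of length at most $s$. All contacts are at distance $\asymp1$ from $z$, so for small $s_0$ at least two vertices remain. At the end, $|p-z|\lesssim s$, all heights are at least $s$, and $s/h_q\le\lambda_q(p)$. With any vertex as the base point, we have a $(k,s)$-configuration with $g(0)=0$.

Consider a family of these configurations with a fixed base point, a fixed $k$, and $\vol_k\sigma\in[v,2v]$. Only $O(L)$ values of $v$ are needed. Let $\nu'(G)$ count the grid cubes that contain the center of a member with matrix $G$. For a class $\cB$, let $\cG_\cB$ be the set of matrices that occur in it. The centers of a class lie in $O(1)$ grid cubes, so
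\[
\int_\cG\nu'(G)\,dG\lesssim\sum_\cB|\cG_\cB| .
\]
Apply Lemma~\ref{lem:thick} with $\cH_\cB=\{a_\xi:\xi\in\Xi_{\bar\omega}\}$. Adding $a_\xi$ does not change $G$, so \eqref{eq:box} gives $|\cB+\cH_\cB|\gtrsim|\cG_\cB|\,s^{d+k}/v$. Hence $\int\nu'$ is at most a constant times the sum of the quantities $\mu$ of the $O(L)$ resulting families. These families use the same pairs $(\tau,p)$, so the bounds of Proposition~\ref{prop:ind} apply to $\int\nu'$.

To bound $\int\nu$, take a vertex of largest weight as the base point. There are at most $n_\rho$ base points, and each contributes $O(L^{O(1)})$ by Proposition~\ref{prop:ind}(i).

To bound $\int\nu_q$, put $\theta=\frac12n^{-1/(d-1)}$. If $\lambda_q(p)\ge\theta$, take $q$ as the base point and use Proposition~\ref{prop:ind}(i). Otherwise some other vertex has weight at least $1/(2d)$. Take it as the base point, and mark $q$, which satisfies $\lambda_q(p)+s/h_q\le2\theta$. Then use Proposition~\ref{prop:ind}(ii) for each of the at most $n$ base points. Altogether,
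\[
\int_\cG\nu_q(G)\,dG\lesssim L^{O(1)}\bigl(\theta^{-(d-2)}+n\theta\bigr)\lesssim L^{O(1)}\,n^{1-\frac1{d-1}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLL}
\'A.~J. Alonso, M.~Kerber, T.~Lam, and M.~Lesnick.
Delaunay bifiltrations of functions on point clouds.
In \emph{ACM-SIAM Symposium on Discrete Algorithms}, 2024. arXiv:2310.15902.

\bibitem{ACD}
C.~Arnal, D.~Cohen-Steiner, and V.~Divol.
Critical points of the distance function to a generic submanifold.
Preprint, 2023.

\bibitem{BKRR}
U.~Bauer, M.~Kerber, F.~Roll, and A.~Rolle.
A unified view on the functorial nerve theorem and its variations.
\emph{Expositiones Mathematicae}, 41(4):125503, 2023.

\bibitem{CW}
A.~Carbery and J.~Wright.
Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$.
\emph{Mathematical Research Letters}, 8:233--248, 2001.

\bibitem{CM}
B.~Chazelle and J.~Matou\v sek.
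On linear-time deterministic algorithms for optimization problems in fixed dimension.
\emph{Journal of Algorithms}, 21:579--597, 1996.

\bibitem{CDT}
M.~Cl\'emot, J.~Digne, and J.~Tierny.
The sublevel Flood bifiltration: towards scalable 2-parameter persistent homology.
arXiv:2610.05441, 2026.

\bibitem{Skin}
H.~Edelsbrunner.
Deformable smooth surface design.
\emph{Discrete \& Computational Geometry}, 21:87--115, 1999.

\bibitem{EKK}
H.~Edelsbrunner, M.~Kahle, and S.~Kanazawa.
Maximum persistent Betti numbers of \v Cech complexes.
arXiv:2409.05241, 2024.

\bibitem{EP}
H.~Edelsbrunner and J.~Pach.
Maximum Betti numbers of \v Cech complexes.
arXiv:2310.14801, 2023.

\bibitem{HMOS}
B.~Hudson, G.~L. Miller, S.~Y. Oudot, and D.~R. Sheehy.
Topological inference via meshing.
In \emph{Symposium on Computational Geometry}, 2010.

\bibitem{LL}
J.-M. Lasry and P.-L. Lions.
A remark on regularization in Hilbert spaces.
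\emph{Israel Journal of Mathematics}, 55:257--266, 1986.

\bibitem{Minty}
G.~J. Minty.
Monotone (nonlinear) operators in Hilbert space.
\emph{Duke Mathematical Journal}, 29:341--346, 1962.

\bibitem{PV}
S.~Plantinga and G.~Vegter.
Isotopic approximation of implicit curves and surfaces.
In \emph{Symposium on Geometry Processing}, 2004.

\bibitem{Sheehy}
D.~R. Sheehy.
A sparse Delaunay filtration.
arXiv:2012.01947, 2020.

\bibitem{ST}
D.~A. Spielman and S.-H. Teng.
Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time.
\emph{Journal of the ACM}, 51:385--463, 2004.

\bibitem{Yomdin}
Y.~Yomdin.
The geometry of critical and near-critical values of differentiable mappings.
\emph{Mathematische Annalen}, 264:495--515, 1983.

\end{thebibliography}

\end{document}
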